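\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Non-factorizable Markov maps]{A projection inequality for factorizable maps and the asymptotic quantum Birkhoff conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haagerup and Musat that, for every $n\geq 3$, there are Markov maps on $M_n(\C)$ which are not factorizable, and that all such maps violate the asymptotic quantum Birkhoff conjecture. The obstruction is a triangle inequality for six projections, applied directly to the definition of factorizability. One example covers all dimensions, and its tensor powers stay at distance at least $1/260$ from the convex hull of the automorphisms. The same inequality produces a one-parameter semigroup of Markov maps which are non-factorizable for small positive times, already on $M_3(\C)$.
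\end{abstract}

\maketitle

\section{Introduction}

Factorizable maps were introduced by C. Anantharaman-Delaroche \cite{AD} in her work on noncommutative ergodic theorems, where she asked whether every Markov map belongs to this class. We consider this question on the algebra $M_n=M_n(\C)$, with its usual trace $\Tr$ and its tracial state $\tau_n=\Tr/n$. A \emph{$\tau_n$-Markov map} is a unital, completely positive, trace-preserving map on $M_n$.

\begin{defi}\label{def}
A linear map $S\colon M_n\to M_n$ is \emph{factorizable} if there are a unital $C^*$-algebra $P$ with a tracial state $\tau$ and unital $*$-homomorphisms $\alpha,\beta\colon M_n\to P$ such that
\begin{equation}\label{fact}
\tau_n(S(x)y)=\tau(\alpha(x)\beta(y)),\qquad x,y\in M_n.
\end{equation}
We write $\FM(M_n)$ for the set of these maps.
\end{defi}

\begin{rem}\label{rem}
$(a)$ This is the notion of \cite{AD}, in a form close to \cite[Section 3]{MR}. Indeed, \cite{AD} asks that $S=\beta^*\circ\alpha$, where $\alpha,\beta$ are unital embeddings into a von Neumann algebra with a normal faithful state, which preserve the states and intertwine the modular groups. The modular group of $\tau_n$ is trivial, so both ranges lie in the centralizer, on which the state is a trace. By the definition of the adjoint, $S=\beta^*\circ\alpha$ then means \eqref{fact}. Conversely, given \eqref{fact}, take the weak closure of $P$ in the GNS representation of $\tau$, on which the trace is normal and faithful.

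$(b)$ Putting $y=1$ in \eqref{fact} shows that factorizable maps preserve the trace.

$(c)$ We have $\conv(\Aut(M_n))\subseteq\FM(M_n)$. For a convex combination $\sum_{j}c_j\theta_j$ of $*$-automorphisms, take $P=\bigoplus_j M_n$, $\tau((x_j)_j)=\sum_j c_j\tau_n(x_j)$, $\alpha(x)=(\theta_j(x))_j$ and $\beta(y)=(y)_j$.
\end{rem}

The \emph{asymptotic quantum Birkhoff conjecture}, which goes back to J. A. Smolin, F. Verstraete and A. Winter \cite{SVW}, predicted that every $\tau_n$-Markov map $T$ satisfies
\begin{equation}\label{aqbp}
\lim_{k\to\infty}d_{\cb}\big(T^{\otimes k},\conv(\Aut(M_n^{\otimes k}))\big)=0,
\end{equation}
where $d_{\cb}$ is the distance in the completely bounded norm. U. Haagerup and M. Musat \cite{HM} settled both problems by proving that non-factorizable $\tau_n$-Markov maps exist for every $n\geq3$, and that each of them fails \eqref{aqbp} (see Theorem 6.1 therein and its proof). As they explain, the first assertion also follows from unpublished work of B. K\"ummerer on dilations. Our purpose is to give a simpler proof of their theorem.

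The argument in \cite{HM} rests on a structure theorem. Comparison of projections makes $\alpha$ and $\beta$ unitarily conjugate, the ambient algebra is split as $M_n\otimes N$, and the conjugating unitary is shown to have an expansion in linearly independent Kraus operators of the map. Such unitaries are then ruled out, with one example for $n=3$ and another for $n\geq 4$. The examples in \cite{HMR} are treated through the same theorem, and the exact distance from the three-dimensional example to the factorizable maps is determined in \cite{HM2}. N. Yu, R. Duan and Q. Xu \cite{YDX} gave another disproof of the conjecture, by means of fidelity estimates involving the Kraus space and of estimates for Schur multipliers. An independent counterexample due to Ostrev, Oza and Shor is reported in \cite[Section 4.1]{CN}.

Our proof needs no structure theorem. It starts from a fact known in the theory of quantum graph colourings: if $p_1+p_2+p_3=q_1+q_2+q_3=1$ are projections with $p_iq_i=0$ for all $i$, then the $p_i$ commute with the $q_j$. See Z. Ji \cite[Lemma 2]{Ji}, and E. Culf and K. Mastel \cite[Lemma 8.1]{CM} for an approximate version in the tracial $2$-norm. In particular, $p_1q_2$ is a projection. We write down a Markov map for which any factorization would make this projection non-zero and of norm at most $1/2$.

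In Section 2 we prove the required inequality from scratch and read it as a linear constraint on factorizable maps. In Section 3 we violate this constraint in every dimension $n\geq3$, first by a single map (Example \ref{ex}) and then by a semigroup (Theorem \ref{semi}). The latter extends \cite[Theorem 3.4]{HM}, which concerns $n=4$. In Section 4 we pass to tensor powers by the compression used in \cite{HM}, and obtain the main result (Theorem \ref{main}). The results of \cite{HM} on dilations and on the little Grothendieck inequality are not discussed here.

\section{An inequality for factorizable $\tau_n$-Markov maps}

Let $P$ be a unital $C^*$-algebra with a tracial state $\tau$. The seminorm $\|x\|_2=\tau(x^*x)^{1/2}$ satisfies $\|x^*\|_2=\|x\|_2$ and $\|axb\|_2\leq\|a\|\,\|x\|_2\,\|b\|$.

\begin{lemma}\label{key}
Let $p_i,q_i\in P$ be projections with $p_1+p_2+p_3=q_1+q_2+q_3=1$, and let $s\in P$ have norm at most $1/2$. Then
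\[
\tfrac12\|p_1q_2\|_2\leq\|p_1q_1\|_2+\|p_2q_2\|_2+\|p_3q_3\|_2+\|p_1q_2-s\|_2 .
\]
\end{lemma}

\begin{proof}
Put $r=p_1q_2$. Then $r=p_1q_2(p_1+p_2+p_3)q_2=r^2+p_1q_2p_2q_2+p_1(1-q_1-q_3)p_3q_2$. Since $p_1p_3=0$, this gives
\[
r=sr+(r-s)r+p_1(q_2p_2)q_2-(p_1q_1)p_3q_2-p_1(q_3p_3)q_2 .
\]
Take $2$-norms and use $\|sr\|_2\leq\frac12\|r\|_2$.
\end{proof}

Let $S$ be any linear map on $M_n$. For $z=\sum_k x_k\otimes y_k\in M_n\otimes M_n$ and $a\in M_n$, set
\[
Q_S(z)=\sum_{k,l}\Tr\big(y_k^*S(x_k^*x_l)y_l\big),\qquad z(a)=\sum_k x_kay_k .
\]
Thus $Q_S$ is the quadratic form familiar from Stinespring's construction. It depends linearly on $S$, and directly from the definition,
\begin{equation}\label{kraus}
Q_S(z)=\Tr\big(z(a)^*z(b)\big)\qquad\text{if } S(x)=a^*xb \text{ for all } x\in M_n.
\end{equation}

\begin{prop}\label{witness}
Let $E_i,F_i\in M_n$ be projections with $E_1+E_2+E_3=F_1+F_2+F_3=1$, and let $w=\sum_k x_k\otimes y_k$, where $\sum_k\|x_k\|\,\|y_k\|\leq1/2$. Put
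\[
z_0=E_1\otimes F_2,\qquad z_i=E_i\otimes F_i\quad(i=1,2,3),\qquad z_4=z_0-w .
\]
Then the linear functional
\[
\Lambda(S)=16\sum_{i=1}^4Q_S(z_i)-Q_S(z_0)
\]
is non-negative on $\FM(M_n)$.
\end{prop}

\begin{proof}
Suppose that $S$ satisfies \eqref{fact}. For any $z=\sum_j c_j\otimes d_j$, the trace property yields
\[
Q_S(z)=n\sum_{j,l}\tau\big(\alpha(c_j^*c_l)\beta(d_ld_j^*)\big)=n\Big\|\sum_j\alpha(c_j)\beta(d_j)\Big\|_2^2 .
\]
Hence Lemma \ref{key}, with $p_i=\alpha(E_i)$, $q_i=\beta(F_i)$ and $s=\sum_k\alpha(x_k)\beta(y_k)$, says that $Q_S(z_0)^{1/2}\leq2\sum_{i=1}^4Q_S(z_i)^{1/2}$. Square this and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Examples}

Fix $n\geq3$. We denote the matrix units of $M_n$ by $e_{ij}$, and the entries of a matrix $a$ by $[a]_{ij}$. The first example is an unevenly weighted variant of the antisymmetric channel of \cite{LS} and \cite[Example 3.1]{HM}.

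\begin{exam}\label{ex}
Define $T(x)=\sum_{j=1}^4a_j^*xa_j$ for $x\in M_n$, where
\[
a_1=\frac{e_{12}+2e_{21}}{\sqrt5},\qquad a_2=\frac{e_{23}+2e_{32}}{\sqrt5},\qquad a_3=\frac{e_{31}+2e_{13}}{\sqrt5},
\]
and $a_4=1-e_{11}-e_{22}-e_{33}$. We have $a_1^*a_1=(4e_{11}+e_{22})/5$ and $a_1a_1^*=(e_{11}+4e_{22})/5$, and cyclically for $a_2$ and $a_3$. Hence $\sum_ja_j^*a_j=\sum_ja_ja_j^*=1$, so $T$ is a $\tau_n$-Markov map.

In Proposition \ref{witness}, choose $w=\frac12e_{12}\otimes e_{12}$ and
\begin{align*}
(E_1,E_2,E_3)&=(e_{11},\ 1-e_{11}-e_{33},\ e_{33}),\\
(F_1,F_2,F_3)&=(1-e_{22}-e_{33},\ e_{22},\ e_{33}).
\end{align*}
Each $a_j$ is block diagonal with respect to $\C^3\oplus\C^{n-3}$, and its first three diagonal entries vanish. Therefore $z_i(a_j)=E_ia_jF_i=0$ for $i=1,2,3$. Moreover,
\[
z_0(a)=[a]_{12}\,e_{12},\qquad z_4(a)=\big([a]_{12}-\tfrac12[a]_{21}\big)e_{12},\qquad a\in M_n,
\]
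so $z_4(a_j)=0$ as well. By \eqref{kraus}, $\Lambda(T)=-Q_T(z_0)=-1/5$. Thus \emph{$T$ is not factorizable}.

This also bounds the distance to the factorizable maps. Let $S\in\FM(M_n)$ and $D=S-T$. Since $\Tr\circ D=0$, we have $Q_D(z_1)=-[D(e_{11})]_{22}-[D(e_{11})]_{33}$. Expanding the other four terms from the definition, we find
\begin{align*}
\Lambda(D)={}&[D(16E_2-e_{11})]_{22}+16[D(e_{33}-e_{11})]_{33}\\
&+4[D(e_{22})]_{11}-8[D(e_{12})]_{21}-8[D(e_{21})]_{12}.
\end{align*}
Consequently $1/5\leq\Lambda(D)\leq(16+16+4+8+8)\|D\|\leq 52\|D\|_{\cb}$, and so
\begin{equation}\label{gap}
d_{\cb}(T,\FM(M_n))\geq 1/260 .
\end{equation}
\end{exam}

The next result is not needed in Section 4.

\begin{theorem}\label{semi}
Let $n\geq3$, $b_1=e_{13}+4e_{22}$, $b_2=e_{21}+e_{32}$ and $h=e_{11}+17e_{22}+e_{33}$, and put
\[
L(x)=b_1^*xb_1+b_2^*xb_2-\tfrac12(hx+xh),\qquad x\in M_n .
\]
Then $(e^{tL})_{t\geq0}$ is a semigroup of $\tau_n$-Markov maps, and $e^{tL}\notin\FM(M_n)$ for all sufficiently small $t>0$.
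\end{theorem}

\begin{proof}
Since $h=\sum_jb_j^*b_j=\sum_jb_jb_j^*$, we have $L(1)=0$ and $\Tr\circ L=0$, so $e^{tL}$ is unital and trace-preserving. The map $x\mapsto\sum_jb_j^*xb_j$ generates a completely positive semigroup, and the rest of $L$ generates $x\mapsto e^{-th/2}xe^{-th/2}$. By the Lie product formula, $e^{tL}$ is completely positive.

Keep $E_1,E_2,E_3$ from Example \ref{ex}, but now take $(F_1,F_2,F_3)=(E_2,E_3,E_1)$ and $w=\frac14(e_{12}\otimes e_{23}-e_{11}\otimes e_{13})$. Then
\[
z_0(a)=[a]_{13}\,e_{13},\qquad z_4(a)=\big([a]_{13}-\tfrac14[a]_{22}+\tfrac14[a]_{11}\big)e_{13},\qquad a\in M_n.
\]
All five matrices $z_i(1)$ vanish. By \eqref{kraus}, $\Lambda$ therefore annihilates the identity map and the maps $x\mapsto hx$ and $x\mapsto xh$. Furthermore, $z_i(b_1)=z_i(b_2)=0$ for $1\leq i\leq4$, while $z_0(b_1)=e_{13}$ and $z_0(b_2)=0$. Hence $\Lambda(L)=-1$ and $\Lambda(e^{tL})=-t+O(t^2)$ as $t\to0$. Now apply Proposition \ref{witness}.
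\end{proof}

\section{On the asymptotic quantum Birkhoff property}

\begin{theorem}\label{main}
Let $n\geq3$. There exist non-factorizable $\tau_n$-Markov maps on $M_n$, and each such map $T$ satisfies, for all $k\geq1$,
\begin{align*}
d_{\cb}\big(T^{\otimes k},\conv(\Aut(M_n^{\otimes k}))\big)&\geq d_{\cb}\big(T^{\otimes k},\FM(M_n^{\otimes k})\big)\\
&\geq d_{\cb}(T,\FM(M_n))>0 .
\end{align*}
In particular, $T$ fails \eqref{aqbp}. For the map of Example \ref{ex}, all these distances are at least $1/260$.
\end{theorem}

\begin{proof}
Existence was shown in Example \ref{ex}, and the first inequality is Remark \ref{rem}\,$(c)$. For the second, write $M_n^{\otimes k}=M_n\otimes M_m$, and let $R\in\FM(M_n\otimes M_m)$, with $\tau,\alpha,\beta$ as in \eqref{fact}. Put $\iota(x)=x\otimes1$ and $S=(\id\otimes\tau_m)\circ R\circ\iota$. Then
\[
\tau_n(S(x)y)=\tau_{nm}\big(R(\iota(x))\iota(y)\big)=\tau\big(\alpha(\iota(x))\beta(\iota(y))\big),\qquad x,y\in M_n,
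\]
so $S$ is factorizable. As $T$ is unital, $S-T=(\id\otimes\tau_m)\circ(R-T^{\otimes k})\circ\iota$. The two outer maps are complete contractions, whence $\|S-T\|_{\cb}\leq\|R-T^{\otimes k}\|_{\cb}$. This proves the second inequality. Together with \eqref{gap}, it gives the last assertion and already disproves the conjecture for every $n\geq3$.

To get the strict inequality for an arbitrary non-factorizable $T$, we recall the standard proof that $\FM(M_n)$ is closed. Let $S_j\to S$, where $S_j$ satisfies \eqref{fact} with $(P_j,\tau^{(j)},\alpha_j,\beta_j)$. Let $P$ be the $C^*$-algebra of bounded sequences $(x_j)_j$ with $x_j\in P_j$, and put $\tau((x_j)_j)=\lim_{j\to\omega}\tau^{(j)}(x_j)$ for a free ultrafilter $\omega$. Then $S$ satisfies \eqref{fact} with $\alpha(x)=(\alpha_j(x))_j$ and $\beta(y)=(\beta_j(y))_j$.
\end{proof}

\end{document}
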